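\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Co}{\mathcal{C}o\,}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[The wavelet large sieve by circular means]
{A short proof and a correction of the large sieve principle for the wavelet
transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large sieve principle of Abreu and Speckbacher for
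wavelet transforms with Laguerre windows. The Laguerre generating function and
Schwarz's lemma yield a sub-mean value inequality on hyperbolic circles, and the
sieve estimate follows by integrating it. The principle was stated for all
$1\le p<\infty$ with a constant independent of $p$, and in that generality it is
false. We prove its bound by the maximum Nyquist density for $1\le p\le 2$, with
a better constant if $p<2$, and disprove it for every $p>2$. We prove its
refinement by a weighted density for $p=1$, and disprove it for $p\ge2$ and for
$p$ slightly below $2$. With explicit constants depending on $p$, our proof gives
both bounds for all $p$.
\end{abstract}
\maketitle

\noindent\textbf{MSC2020:} 42C40, 46E15, 30H10, 33C45\\
\noindent\textbf{Keywords:} large sieve, wavelet transform, maximum Nyquist
density, sub-mean value inequality, Laguerre functions

\section{Introduction}

Equip the upper half-plane $\C^+=\{z=x+is:s>0\}$ with the hyperbolic measure
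$d\mu^+=s^{-2}dx\,ds$, write $|\Delta|_h=\mu^+(\Delta)$, and let $\cD_R(z)$ be the
pseudohyperbolic disc of centre $z$ and radius $0<R<1$. A large sieve principle
for the wavelet transform $W_\psi$, in the sense of Donoho and Logan \cite{DL},
bounds the \emph{concentration} of $W_\psi f$ on a measurable set $\Delta$ by the
\emph{maximum Nyquist density} of $\Delta$. These two quantities are
\[
\nu_p(\Delta)=\sup_{0\ne f\in\Co L^p}
\frac{\int_\Delta|W_\psi f|^p\,d\mu^+}{\int_{\C^+}|W_\psi f|^p\,d\mu^+},
\qquad
\rho(\Delta,R)=\sup_{z\in\C^+}|\Delta\cap\cD_R(z)|_h ,
\]
where $\Co L^p$ is the wavelet coorbit space (see Section~\ref{sec:prel}). The
case $p=1$ is the one used in signal recovery: if $\nu_1(\Delta)<1/2$, then
$L^1$-minimization restores $W_\psi f$ from its values outside $\Delta$.

The windows considered here are given by
\[
\widehat{\psi_m^\alpha}(t)=a_m\,t^{\alpha/2}e^{-t}L_m^\alpha(2t),\quad t>0,
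\qquad a_m=\sqrt{\frac{2^{\alpha+2}\pi\,m!}{\Gamma(m+\alpha+1)}},
\]
where $L_m^\alpha$ is the Laguerre polynomial. Throughout, we fix $\alpha>1$ and
$n\in\N_0$, and put $\psi=\psi_n^\alpha$ and $\kappa=(\alpha+1)/2$. With
$P_n^{(0,\alpha)}$ the Jacobi polynomial, set
\begin{align}
M_q(R)&=4\pi\int_0^{R^2}(1-t)^{q\kappa-2}\,
\big|P_n^{(0,\alpha)}(1-2t)\big|^q\,dt,\qquad q\ge1,\ 0<R\le1,\label{eq:M}\\
D_n^\alpha(\Delta,R)&=\sup_{z\in\C^+}\int_{\Delta\cap\cD_R(z)}
|\langle\pi(w)\psi,\pi(z)\psi\rangle|\,d\mu^+(w),\notag
\end{align}
and $C_n^\alpha(R)=M_2(R)$. The main theorem of Abreu and Speckbacher
\cite[Theorem~6]{AS} asserts that
\begin{equation}\label{eq:AS}
\nu_p(\Delta)\le\frac{D_n^\alpha(\Delta,R)}{C_n^\alpha(R)}
\le\frac{\rho(\Delta,R)}{C_n^\alpha(R)},\qquad 1\le p<\infty .
\end{equation}

\emph{We do not prove \eqref{eq:AS} for all $p$, because it is false in that
generality.} For instance, let $n=0$, $\alpha=3$, $R^2=1/2$, and let $\Delta$ be a
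disc of radius $1/\sqrt{10}$. The right-hand side of \eqref{eq:AS} is then $8/21$,
whereas $\nu_4(\Delta)>1/2$ (Remark~\ref{rem:example}). What we prove is
\begin{equation}\label{eq:new}
\nu_p(\Delta)\le\min\left\{\frac{D_n^\alpha(\Delta,R)}{M_{p+1}(R)},\
\frac{\rho(\Delta,R)}{M_p(R)}\right\},\qquad 1\le p<\infty .
\end{equation}
Together with two counterexamples, this gives the following for every $n$ and
$\alpha$.
\begin{enumerate}
\item[(a)] For $p=1$, all of \eqref{eq:AS} holds.
\item[(b)] The inequality $\nu_p(\Delta)\le\rho(\Delta,R)/C_n^\alpha(R)$, which is
the form announced in the introduction of \cite{AS}, holds for all $\Delta$ and
$R$ if and only if $p\le2$. For $p<2$, \eqref{eq:new} improves its constant.
\item[(c)] The first inequality in \eqref{eq:AS} fails for every $p\ge2$ and on an
interval $p_0<p<2$. For every $p$ it holds up to a factor that is bounded in $R$
and tends to $1$ as $R\to0$. We do not decide whether this factor can be dropped
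for $1<p\le p_0$.
\end{enumerate}

The proof in \cite{AS} computes all the functions $W_\psi\psi_m^\alpha$ from a
tabulated integral of two Laguerre polynomials, and converts the resulting
hypergeometric functions into Zernike polynomials. From these it derives
orthogonality on concentric discs, then a local reproducing formula, and then the
case $p=1$ by a Schur-type lemma. The other exponents are reached by
interpolation, and this is the step where a constant is lost
(Remark~\ref{rem:interp}). The same route through a local reproducing formula had
been taken for Hermite windows in \cite{AS-Fock}, and for Bergman spaces in
\cite{AS-note}, there with a formula of Seip \cite{Seip}. Large sieve inequalities
in other settings can be found in \cite{ASS,BJKS,HL}. For $n=0$ and $p=2$, Ramos
and Tilli \cite{RT} found the sharp bound in terms of $|\Delta|_h$. We know of no
other proof of the case $p=1$ of \eqref{eq:AS} for general $n$, and of no earlier
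counterexample for larger $p$.

Our proof rests on one observation. On a circle about $z$, the function $W_\psi f$
has the same modulus as a Fourier series whose $n$th coefficient is an explicit
multiple of $W_\psi f(z)$. A Fourier coefficient is bounded by the $L^p$ norm, and
integrating this bound gives \eqref{eq:new} for all $p$ at once. The explicit
multiple comes from the binomial theorem. No integral tables, double
orthogonality, completeness of the Laguerre functions, local reproducing formula
or interpolation are used.

The ingredients are classical. The passage from Laguerre functions to monomials by
the generating function goes back to Bargmann \cite{Ba61}. For wavelets it appears
in \cite{DP,Seip} and in \cite{Ab}, where $W_\psi f$ is also written in terms of
derivatives of one holomorphic function. The change of centre in
Section~\ref{sec:mean} is the transformation law of the holomorphic discrete
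series \cite{Ba47}; the M\"obius invariance of these wavelet spaces is studied in
\cite{AS-affine}. Integrating a sub-mean value inequality is the usual way to
estimate Carleson measures for Bergman spaces, as in Luecking \cite{Lu}. Our point
is that this last argument works for every $n$, with explicit constants.

Section~\ref{sec:prel} fixes the notation. Sections~\ref{sec:mean}
and~\ref{sec:LS} contain the whole proof of \eqref{eq:new}. The counterexamples
are in Section~\ref{sec:opt}.

\section{Preliminaries}\label{sec:prel}

\subsection{Laguerre and Jacobi polynomials}
We use the defining formulas \cite[Chapters~4 and~5]{Sz}
\begin{align}
\sum_{m\ge0}L_m^\alpha(y)u^m&=(1-u)^{-\alpha-1}e^{-yu/(1-u)},\qquad |u|<1,
\label{eq:gen}\\
P_n^{(0,\alpha)}(1-2t)&=\sum_{j=0}^n\binom nj\binom{n+\alpha+j}{j}(-t)^j,
\label{eq:jac}
\end{align}
and the orthogonality
$\int_0^\infty L_m^\alpha(y)L_l^\alpha(y)y^\alpha e^{-y}dy
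=\delta_{ml}\,\Gamma(m+\alpha+1)/m!$. Section~\ref{sec:opt} also uses
$P_n^{(0,\alpha)}(-1)=(-1)^n\binom{n+\alpha}{n}\ne0$.

\subsection{The wavelet transform and its coorbit spaces}\label{sec:coorbit}
Let $\widehat f(t)=\int_\R f(y)e^{-ity}dy$, and let $H^2$ be the space of
$f\in L^2(\R)$ with $\widehat f=0$ on $(-\infty,0)$. By the orthogonality above,
the $\psi_m^\alpha$ are orthonormal in $H^2$. For $z=x+is\in\C^+$, the operator
$\pi(z)f(y)=s^{-1/2}f((y-x)/s)$ is unitary on $H^2$, and Plancherel's formula
gives
\begin{equation}\label{eq:W}
W_mf(z):=\langle f,\pi(z)\psi_m^\alpha\rangle
=\frac{a_ms^\kappa}{2\pi}\int_0^\infty\widehat f(t)\,t^{\alpha/2}e^{izt}
L_m^\alpha(2st)\,dt .
\end{equation}
We write $W=W_\psi=W_n$. Calder\'on's identity states that
$\|Wf\|_{L^2(\mu^+)}^2=c_\psi\|f\|^2$, where
$c_\psi=\int_0^\infty|\widehat\psi(t)|^2dt/t$.

Let $\cH_1=\{f\in H^2:Wf\in L^1(\mu^+)\}$. Formula \eqref{eq:kernel} below, whose
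proof takes place in $H^2$, shows that $\psi\in\cH_1$. Hence
$Wf(z)=\langle f,\pi(z)\psi\rangle$ makes sense for $f$ in the anti-dual
$\cH_1'\supset H^2$, and one defines
$\Co L^p=\{f\in\cH_1':Wf\in L^p(\mu^+)\}$. We need one basic fact of coorbit theory
\cite[Section~4]{FG}, and only to pass from $H^2$ to $\cH_1'$: for $f\in\cH_1'$,
the function $Wf$ is bounded and continuous, and
\[
Wf(z)=c_\psi^{-1}\int_{\C^+}Wf(w)\,\langle\pi(w)\psi,\pi(z)\psi\rangle\,d\mu^+(w).
\]
Thus, if compact sets $K_j$ increase to $\C^+$, the functions
$f_j=c_\psi^{-1}\int_{K_j}Wf(w)\pi(w)\psi\,d\mu^+(w)$ satisfy
\begin{equation}\label{eq:approx}
f_j\in H^2,\qquad \sup_j\|Wf_j\|_\infty<\infty,\qquad Wf_j\to Wf\ \text{pointwise}.
\end{equation}

\subsection{Pseudohyperbolic polar coordinates}
Let $\varrho(z,w)=|z-w|/|z-\overline w|$, so that
$\cD_R(z)=\{w:\varrho(z,w)<R\}$. The M\"obius map
\[
T_z(u)=z+\frac{2isu}{1-u},\qquad z=x+is,
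\]
takes the unit disc $\D$ onto $\C^+$, with $T_z(0)=z$,
$T_z'(u)=2is(1-u)^{-2}$ and $\varrho(z,T_z(u))=|u|$. Since
$|T_z'(u)|/\operatorname{Im}T_z(u)=2/(1-|u|^2)$, we have
\begin{equation}\label{eq:polar}
\int_{\cD_R(z)}\Phi\,d\mu^+
=\int_0^R\left(\frac1{2\pi}\int_0^{2\pi}\Phi\big(T_z(re^{i\theta})\big)\,d\theta
\right)\frac{8\pi r\,dr}{(1-r^2)^2}.
\end{equation}
Finally, put
\[
k(r)=(1-r^2)^\kappa P_n^{(0,\alpha)}(1-2r^2).
\]
The substitution $t=r^2$ turns \eqref{eq:M} into
\begin{equation}\label{eq:Mk}
M_q(R)=\int_0^R|k(r)|^q\,\frac{8\pi r\,dr}{(1-r^2)^2}.
\end{equation}
This is positive, and it is finite even for $R=1$ because $q\kappa>1$.

\section{Fourier Series on Circles and the Sub-Mean Value Inequality}
\label{sec:mean}

The numbers $W_mf(z)$, $m\ge0$, are up to normalization the Taylor coefficients of
a single function.

\begin{lemma}\label{lem:taylor}
Let $f\in H^2$ and
$G(\zeta)=\frac1{2\pi}\int_0^\infty\widehat f(t)\,t^{\alpha/2}e^{i\zeta t}dt$,
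$\zeta\in\C^+$. For $z=x+is\in\C^+$,
\begin{equation}\label{eq:taylor}
g_z(u):=\frac{s^\kappa}{(1-u)^{2\kappa}}\,G(T_z(u))
=\sum_{m\ge0}\frac{W_mf(z)}{a_m}\,u^m,\qquad u\in\D .
\end{equation}
\end{lemma}

\begin{proof}
The integrand defining $G$ is holomorphic in $\zeta$ and has an integrable
majorant on each compact subset of $\C^+$. So $g_z$ is holomorphic in $\D$, and its
Taylor coefficients may be computed under the integral sign. By \eqref{eq:gen},
\[
(1-u)^{-2\kappa}e^{iT_z(u)t}=e^{izt}\sum_{m\ge0}L_m^\alpha(2st)\,u^m .
\]
Now compare with \eqref{eq:W}.
\end{proof}

\begin{proposition}\label{prop:mean}
For $z,w\in\C^+$,
\begin{equation}\label{eq:kernel}
|\langle\pi(z)\psi,\pi(w)\psi\rangle|=|k(\varrho(z,w))|;
\end{equation}
in particular $|k|\le1$. For $f\in\cH_1'$, $z\in\C^+$ and $0\le r<1$,
\begin{equation}\label{eq:mean}
|k(r)|\,|Wf(z)|\le\frac1{2\pi}\int_0^{2\pi}
\big|Wf\big(T_z(re^{i\theta})\big)\big|\,d\theta .
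\end{equation}
\end{proposition}

\begin{proof}
Let first $f\in H^2$. Put $w=T_z(re^{i\theta})$ and
\[
b(u)=\frac{u+r}{1+ru},\qquad b'(u)^\kappa=\frac{(1-r^2)^\kappa}{(1+ru)^{\alpha+1}} .
\]
Both $T_w$ and $u\mapsto T_z(e^{i\theta}b(u))$ map $\D$ conformally onto $\C^+$ and
send $0$ to $w$. By Schwarz's lemma, $T_w(\lambda u)=T_z(e^{i\theta}b(u))$ for some
$|\lambda|=1$. Since $g_z=(T_z'/2i)^\kappa\,(G\circ T_z)$, the chain rule gives
\[
g_w(\lambda u)=c\,b'(u)^\kappa\,g_z\big(e^{i\theta}b(u)\big),\qquad u\in\D,
\]
with a constant $|c|=1$ independent of $f$. Indeed, the factors multiplying
$G(T_w(\lambda u))$ on the two sides are zero-free holomorphic functions of equal
modulus.

Expand both sides by \eqref{eq:taylor}. The series on the right converges
uniformly in $|u|\le1/2$ and $\theta\in\R$, so we may compare coefficients of $u^n$
term by term. If $k_m(r)$ denotes the coefficient of $u^n$ in
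$b'(u)^\kappa b(u)^m$, we obtain
\begin{equation}\label{eq:fourier}
Wf(w)=\gamma\sum_{m\ge0}\frac{a_n}{a_m}\,k_m(r)\,W_mf(z)\,e^{im\theta},
\qquad \gamma=c\lambda^{-n},
\end{equation}
where $|\gamma|=1$ and the sum converges uniformly in $\theta$. Only $k_n(r)$ is
needed. It is the coefficient of $u^n$ in
$(1-r^2)^\kappa(u+r)^n(1+ru)^{-n-\alpha-1}$, so by the binomial theorem and
\eqref{eq:jac},
\[
k_n(r)=(1-r^2)^\kappa\sum_{j=0}^n\binom nj r^j\binom{n+\alpha+j}{j}(-r)^j=k(r).
\]
The sum in \eqref{eq:fourier} therefore has modulus $|Wf(T_z(re^{i\theta}))|$ and
$n$th Fourier coefficient $k(r)Wf(z)$. This proves \eqref{eq:mean} for $f\in H^2$.

For $f=\pi(z)\psi$ we have $W_mf(z)=\delta_{mn}$, and \eqref{eq:fourier} reduces to
\eqref{eq:kernel}. In particular $\|W\psi\|_{L^1(\mu^+)}=M_1(1)<\infty$, as claimed
in Section~\ref{sec:coorbit}. Finally, \eqref{eq:mean} extends to $\cH_1'$ by
\eqref{eq:approx} and dominated convergence.
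\end{proof}

\begin{remark}\label{rem:local}
Although we do not need it, the local reproducing formula of \cite{AS} follows as
well. Since $\gamma$ does not depend on $f$, \eqref{eq:fourier} gives
$\langle\pi(w)\psi,\pi(z)\psi\rangle=\overline\gamma\,k(r)e^{-in\theta}$. Multiply
this by \eqref{eq:fourier} and integrate using \eqref{eq:polar} to get
\[
\int_{\cD_R(z)}Wf(w)\,\langle\pi(w)\psi,\pi(z)\psi\rangle\,d\mu^+(w)=M_2(R)\,Wf(z),
\]
first for $f\in H^2$ and then, by \eqref{eq:approx}, for $f\in\cH_1'$.
\end{remark}

\section{Large Sieve Estimates}\label{sec:LS}

To treat both densities together, define for $\beta\ge0$
\[
\rho_\beta(\Delta,R)=\sup_{z\in\C^+}\int_{\Delta\cap\cD_R(z)}
|k(\varrho(z,w))|^\beta\,d\mu^+(w).
\]
Then $\rho_0=\rho$. By Proposition~\ref{prop:mean}, $\rho_1=D_n^\alpha$ and
$\rho_\beta\le\rho$.

\begin{theorem}\label{thm:main}
Let $\alpha>1$, $n\in\N_0$, $1\le p<\infty$, $0<R<1$ and $\beta\ge0$. For every
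measurable $\Delta\subset\C^+$ and every $f\in\Co L^p$,
\begin{equation}\label{eq:main}
\int_\Delta|Wf|^p\,d\mu^+\le\frac{\rho_\beta(\Delta,R)}{M_{p+\beta}(R)}
\int_{\C^+}|Wf|^p\,d\mu^+ .
\end{equation}
In particular \eqref{eq:new} holds, and
\begin{equation}\label{eq:chain}
\nu_p(\Delta)\le\frac{\rho_{2-p}(\Delta,R)}{C_n^\alpha(R)}
\le\frac{\rho(\Delta,R)}{C_n^\alpha(R)},\qquad 1\le p\le2,
\end{equation}
which for $p=1$ is exactly \eqref{eq:AS}.
\end{theorem}

\begin{proof}
By \eqref{eq:mean} and Jensen's inequality,
\[
|k(r)|^p\,|Wf(z)|^p\le\frac1{2\pi}\int_0^{2\pi}
\big|Wf\big(T_z(re^{i\theta})\big)\big|^p\,d\theta .
\]
Multiply by $|k(r)|^\beta\,8\pi r(1-r^2)^{-2}$ and integrate over $0<r<R$. By
\eqref{eq:polar} and \eqref{eq:Mk},
\[
M_{p+\beta}(R)\,|Wf(z)|^p\le\int_{\cD_R(z)}|Wf(w)|^p\,|k(\varrho(z,w))|^\beta\,
d\mu^+(w).
\]
Now integrate over $z\in\Delta$. As $\varrho$ is symmetric, Tonelli's theorem gives
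\[
M_{p+\beta}(R)\int_\Delta|Wf|^p\,d\mu^+
\le\int_{\C^+}|Wf(w)|^p\int_{\Delta\cap\cD_R(w)}|k(\varrho(w,z))|^\beta\,
d\mu^+(z)\,d\mu^+(w).
\]
The inner integral is at most $\rho_\beta(\Delta,R)$, which proves
\eqref{eq:main}. Take $\beta=1$ and $\beta=0$ for \eqref{eq:new}, and $\beta=2-p$
for \eqref{eq:chain}.
\end{proof}

Taking $\beta=0$, using $\rho(\Delta,R)\le|\Delta|_h$ and letting $R\to1$, we get an
uncertainty principle.

\begin{corollary}\label{cor:UP}
Let $1\le p<\infty$ and $0\ne f\in\Co L^p$. If
$\int_\Delta|Wf|^pd\mu^+\ge(1-\varepsilon)\int_{\C^+}|Wf|^pd\mu^+$, then
\[
1-\varepsilon\le\inf_{0<R<1}\frac{\rho(\Delta,R)}{M_p(R)}
\le\frac{|\Delta|_h}{M_p(1)} .
\]
\end{corollary}

\begin{remark}\label{rem:constants}
Since $|k|\le1$, and $0<|k(r)|<1$ for all but finitely many $r\in(0,R)$ when $R<1$,
the number $M_q(R)$ is strictly decreasing in $q$ for each $0<R\le1$. Thus
$M_p(R)>C_n^\alpha(R)$ for $p<2$, which is the improvement stated in (b). The
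factor in (c) is $M_2(R)/M_{p+1}(R)$. It is continuous on $(0,1]$ and tends to $1$
as $R\to0$, because $k(0)=1$. It is therefore bounded by a constant depending only
on $n$, $\alpha$ and $p$.
\end{remark}

\section{Optimality and the Range of Exponents}\label{sec:opt}

\subsection{The maximum Nyquist density}
Small discs show that the constant $M_p(R)$ in \eqref{eq:new} is asymptotically
optimal as $R\to1$.

\begin{proposition}\label{prop:p>2}
Let $1\le p<\infty$, $0<R<1$ and $A>0$. If $\nu_p(\Delta)\le\rho(\Delta,R)/A$ for
all discs $\Delta$, then $A\le M_p(1)$. Consequently, for every $p>2$ and every $R$
sufficiently close to $1$, there is a disc $\Delta$ with
\[
\nu_p(\Delta)>\frac{\rho(\Delta,R)}{C_n^\alpha(R)}
\ge\frac{D_n^\alpha(\Delta,R)}{C_n^\alpha(R)} .
\]
\end{proposition}

\begin{proof}
Take $f=\psi$ and $\Delta=\cD_\delta(i)$. By \eqref{eq:kernel},
$|Wf(w)|=|k(\varrho(i,w))|$, so the hypothesis gives
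\[
\frac{M_p(\delta)}{M_p(1)}\le\nu_p(\Delta)\le\frac{|\cD_\delta(i)|_h}{A}.
\]
Since $k(0)=1$, we have $M_p(\delta)/|\cD_\delta(i)|_h\to1$ as $\delta\to0$. Hence
$A\le M_p(1)$. If $p>2$, then $C_n^\alpha(R)\to M_2(1)>M_p(1)$ as $R\to1$, so the
hypothesis fails for $A=C_n^\alpha(R)$ when $R$ is close to $1$.
\end{proof}

\begin{remark}\label{rem:example}
For $n=0$ and $\alpha=3$ one has
$M_q(R)=\frac{4\pi}{2q-1}\big(1-(1-R^2)^{2q-1}\big)$. Take $R^2=1/2$ and
$\Delta=\cD_\delta(i)$ with $\delta^2=1/10$. Then $C_0^3(R)=7\pi/6$ and
$\rho(\Delta,R)=|\Delta|_h=4\pi\delta^2/(1-\delta^2)=4\pi/9$, so
\[
\nu_4(\Delta)\ge\frac{M_4(\delta)}{M_4(1)}=1-\Big(\frac9{10}\Big)^7
>\frac12>\frac8{21}=\frac{\rho(\Delta,R)}{C_0^3(R)} .
\]
The value $1-(9/10)^7$ agrees with the sharp bound for discs in
\cite[Section~5]{AS}.
\end{remark}

\subsection{The weighted density}
The first inequality in \eqref{eq:AS} breaks down earlier. Two distant wavelets
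still overlap a little, and $D_n^\alpha$ does not detect this.

\begin{proposition}\label{prop:p=2}
For every $R$ sufficiently close to $1$ there are a union $\Delta$ of two discs and
a number $p_0\in(1,2)$ such that
$\nu_p(\Delta)>D_n^\alpha(\Delta,R)/C_n^\alpha(R)$ for $p_0<p\le2$.
\end{proposition}

\begin{proof}
We use the metric $d=\artanh\varrho$, which is half the hyperbolic distance. Write
$R=\tanh L$ and $h(t)=|k(\tanh t)|$. Since $P_n^{(0,\alpha)}(-1)\ne0$, there is
$c_0>0$ with $h(t)\sim c_0e^{-(\alpha+1)t}$ as $t\to\infty$. Fix $\ell>0$ such that
$h\le1/2$ on $[\ell,\infty)$, and put $\eta=h(L+\ell+1)$. By \eqref{eq:M},
\[
M_2(1)-M_2(R)=O\big((1-R^2)^\alpha\big)=O(e^{-2\alpha L}).
\]
This is $o(\eta)$ as $L\to\infty$, because $2\alpha>\alpha+1$. So for all large $L$,
\begin{equation}\label{eq:gain}
(1+\eta)\,M_2(R)>M_2(1).
\end{equation}

Fix such an $L$, and choose $z_1,z_2$ with $d(z_1,z_2)=L+\ell+1$. Let $\Delta$ be
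the union of the two $d$-balls of radius $\delta<1/2$ about these points, and let
$v$ be the measure of either ball. We claim that $D_n^\alpha(\Delta,R)\le v$. If
$\cD_R(z)$ meets at most one ball, the integral defining $D_n^\alpha$ is at most
$v$, since $h\le1$. If it meets both, then $z$ is within distance $L$ of each ball.
The balls are more than $L+\ell$ apart, so $z$ is at distance at least $\ell$ from
each, and the integral is at most $\frac12\cdot2v$. This proves the claim.

By \eqref{eq:kernel} there is $|\tau|=1$ with
$\langle\tau\pi(z_2)\psi,\pi(z_1)\psi\rangle=\eta$. For
$f=\pi(z_1)\psi+\tau\pi(z_2)\psi$ we have
\[
|Wf(z_1)|=|Wf(z_2)|=1+\eta,\qquad\|f\|^2=2(1+\eta).
\]
Calder\'on's identity applied to $\psi$ gives $c_\psi=M_2(1)$. Applying it to $f$,
and using the continuity of $Wf$ and \eqref{eq:gain}, we find
\[
\lim_{\delta\to0}\ \frac1v\,
\frac{\int_\Delta|Wf|^2d\mu^+}{\int_{\C^+}|Wf|^2d\mu^+}
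=\frac{2(1+\eta)^2}{2(1+\eta)M_2(1)}>\frac1{M_2(R)} .
\]
A small $\delta$ therefore gives the assertion for $p=2$. Since
$Wf\in L^1\cap L^\infty$, the ratio
$\int_\Delta|Wf|^pd\mu^+/\int_{\C^+}|Wf|^pd\mu^+$ is continuous in $p$, and the
strict inequality persists near $p=2$.
\end{proof}

\begin{remark}\label{rem:interp}
In \cite{AS}, the range $1<p<\infty$ is deduced from the endpoints by identifying
$\Co L^p$ with a complex interpolation space between $\Co L^1$ and $\Co L^\infty$.
That identification holds with equivalent norms, not equal ones, so it yields
\eqref{eq:AS} only up to a constant. One can instead apply the Riesz--Thorin
theorem to the integral operator in Remark~\ref{rem:local}, divided by $M_2(R)$.
Its norm on $L^\infty$ is $M_1(R)/M_2(R)>1$, and the result is
\[
\nu_p(\Delta)\le\frac{D_n^\alpha(\Delta,R)}{M_2(R)}
\left(\frac{M_1(R)}{M_2(R)}\right)^{p-1}.
\]
H\"older's inequality gives $M_2^p\le M_1^{p-1}M_{p+1}$, so this repaired estimate
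is also contained in \eqref{eq:new}.
\end{remark}

\end{document}
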